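\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\DeclareMathOperator\supp{supp}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf The classical limit of the Lorentzian average effective action from one scaling estimate\par}
\bigskip
\bigskip

{\small
\noindent{\bf Abstract}

\noindent
A theorem of D'Angelo, Drago, Pinamonti and Rejzner states that the average effective action of a scalar field, in the ground state on an ultrastatic spacetime with bounded curvature, tends to the classical action when the regulator scale tends to infinity. We derive this limit from a single scaling estimate on the free two-point function. The proof covers every dimension, polynomial interaction and perturbative order, and gives convergence with all derivatives. The statement needs a condition on the renormalization constants, which the original proof uses tacitly and without which it is false at first order. We show that this condition can always be met and that it is necessary.\par}

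\tableofcontents

\section{Introduction}

This paper concerns the boundary condition at infinite scale of the Lorentzian Wetterich equation. The Wetterich equation \cite{Wet} describes how the average effective action $\Gamma_k$ depends on the scale $k$ of a regulator. D'Angelo, Drago, Pinamonti and Rejzner \cite{DDPR} formulated it in perturbative algebraic quantum field theory, with the mass term $Q_k=-\frac12\int q_k\chi^2$ as regulator. The equation itself comes from differentiating the definition of $\Gamma_k$. Its reading as a flow that starts at the classical action $I$ rests on their Theorem 3.8: on an ultrastatic spacetime with bounded curvature, in the ground state and in the limit $q_k=k^2$,
\begin{equation}\label{eq:main}
\Gamma_k^{(1)}(\phi)\longrightarrow I^{(1)}(\phi)\qquad(k\to\infty),
\end{equation}
pointwise and at each perturbative order. The result is taken up in \cite{DP,DNS}. We know of no proof essentially different from the original one.

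That proof argues separately for three limits: the product $\star_k$ becomes pointwise, the time-ordered product $T_k$ becomes pointwise, and the free field generated by the source tends to $\phi$. The second is inferred from a bound on the operator norm of the Feynman propagator. Such a bound controls neither the powers of the propagator nor their renormalization, and \eqref{eq:main} does depend on the renormalization. With Hadamard normal ordering at a fixed scale it is false, already at first order on Minkowski space (Remark \ref{rem:counter}).

The theorem therefore cannot be proved for arbitrary renormalization constants. We prove it under condition (N) below, which says that the constants left free by the Epstein--Glaser construction tend to zero. This condition can be met on every spacetime of the theorem, and it is necessary if \eqref{eq:main} is to hold in $C^\infty$ for all interactions. The freedom to let the constants depend on $k$ is already used in \cite[Remark 5.4 and Section 6.1.1]{DDPR}.

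The simplification is that all three limits follow from one inequality. At distances of order $r$, in a sense made precise in Lemma \ref{lem:two}, the two-point function satisfies
\[
\Delta_{+,k}=O\big(r^{2-d}(kr)^{-\delta}\big)\qquad\text{for every }\delta>0 .
\]
For small $\delta$, each propagator brings a factor $k^{-\delta}$ while the number of subtractions is unchanged, so the decay survives renormalization. This gives the second limit, and the third is its two-point case. For large $\delta$, the inequality gives the first. We need no analysis of individual graphs, no Hadamard expansion, no estimates on wave front sets and no lemma of \cite{DDPR}.

On flat space, the fact that heavy fields leave only local terms behind is the decoupling phenomenon of \cite{AC}. The need for $k$-dependent counterterms with a mass regulator is stressed in \cite{Braun}. The techniques we combine are also known. Lemma \ref{lem:product} adapts the usual construction of boundary values \cite[Theorem 3.1.11]{Hor}, and time translations were used in causal perturbation theory in \cite{DM}. Lemma \ref{lem:extension} is the dyadic argument of \cite{Meyer,BF,Dang} with a parameter. Giving up a little regularity to gain a small factor is customary for singular stochastic equations, where it rests on continuity results such as \cite{Hairer}.

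Section \ref{sec:setting} fixes the setting. Section \ref{sec:estimates} contains the estimates, and Section \ref{sec:limit} the proof of the theorem. Section \ref{sec:conclusions} lists what remains open. Appendix \ref{app:kernel} proves a standard kernel bound. Appendix \ref{app:N}, which the proof of the theorem does not use, shows that (N) is attainable and necessary.

\section{Perturbative algebraic quantum field theory}\label{sec:setting}

\subsection{Ground states}

Let $\M=\mathbb R\times\Sigma$ be ultrastatic and globally hyperbolic, of dimension $d\ge2$ and with bounded scalar curvature $R$. Thus $\Sigma$ is a complete connected Riemannian manifold. We write $x=(x^0,\mathbf x)$ and
\[
P_k=\Box-m^2-\xi R-k^2=-\partial_0^2-B-k^2 .
\]
The operator $B$ is self-adjoint on $L^2(\Sigma)$ and bounded below. We take $k\ge4$ so large that $E_k:=(B+k^2)^{1/2}\ge k/2$. For $\tau>0$ consider the integral kernel
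\[
\Delta_k^\tau(x,x')=\frac{e^{-(\tau+i(x^0-x'^0))E_k}}{2E_k}(\mathbf x,\mathbf x').
\]
Its limit for $\tau\downarrow0$ is the two-point function $\Delta_{+,k}$ of the ground state $\omega_k$ of $P_k$. Products containing $\Delta_{+,k}$ are given by the same limit, which is the usual $i\epsilon$ prescription. Observables are functionals of the field $\chi$, with
\[
F\star_kF'=\sum_{L\ge0}\frac1{L!}\big\langle F^{(L)},\Delta_{+,k}^{\otimes L}F'^{(L)}\big\rangle,
\qquad \omega_k(F)=F(0).
\]
The Feynman propagator is $\Delta_{F,k}$. We put $G_k=i\Delta_{F,k}$, so that $P_kG_k=G_kP_k=-1$ on test functions.

A \textbf{chart} is a set $U=\mathbb R\times U'\subset\M$, identified with $\mathbb R^d$ through a diffeomorphism $U'\simeq\mathbb R^{d-1}$. Every finite subset of $\M$ lies in a chart, so the sets $U^n$ cover $\M^n$. For $t\in\mathcal D'(U^n)$ and $0<r\le1$ we set
\[
t^{[r]}(x,y)=t(x,x+ry_2,\dots,x+ry_n),\qquad y=(y_2,\dots,y_n),\quad y_1:=0 .
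\]

\subsection{Time-ordered products}\label{sec:T}

The time-ordered product of the theory $P_k$ has the Wick expansion
\begin{equation}\label{eq:wick}
T_k\big(\chi^{a_1}(x_1)\cdots\chi^{a_n}(x_n)\big)
=\sum_{b\le a}\binom ab\,t_k^b(x_1,\dots,x_n)\prod_i\chi^{a_i-b_i}(x_i),
\end{equation}
with $t_k^b\in\mathcal D'(\M^n)$ and $t_k^0=1$. The $S$-matrix is $S_k(F)=T_ke^{iF}$. We use the following standard properties, where $e_j$ is the $j$-th unit multi-index.
\begin{enumerate}[(T1)]
\item \emph{Invariance.} The $t_k^a$ are invariant under time translations and under simultaneous permutations of the $x_i$ and the $a_i$.
\item \emph{Unit and field equation.} A point with $a_i=0$ can be omitted from $t_k^a$. If $a_i=1$, then $t_k^a=\sum_{j\ne i}a_j\Delta_{F,k}(x_i,x_j)\,t_k^{a-e_i-e_j}$. In particular $t_k^{(1)}=0$ and $t_k^{(1,1)}=\Delta_{F,k}$.
\item \emph{Causal factorization.} Split $\{1,\dots,n\}$ into non-empty sets $A,A'$. Where $x_j\notin J^+(x_i)$ for all $i\in A$ and $j\in A'$, the product \eqref{eq:wick} factorizes with respect to $\star_k$. There $t_k^a$ is a linear combination, with combinatorial coefficients, of terms
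\begin{equation}\label{eq:factor}
t_k^b(x_A)\,t_k^{b'}(x_{A'})\prod_{e=1}^L\Delta_{+,k}(x_{i_e},x_{j_e}),
\qquad i_e\in A,\ j_e\in A',\ |b|+|b'|+2L=|a| .
\end{equation}
\item \emph{Unitarity.} $S_k(F)^{-1}=\overline{S_k(F)}$ for real local $F$.
\item \emph{Scaling degree.} Let $s_a=|a|(d-2)/2$. For fixed $k$ and every $\delta>0$, $r^{s_a+\delta}(t_k^a)^{[r]}\to0$ in $\mathcal D'$ as $r\to0$.
\end{enumerate}
The Epstein--Glaser construction provides such products for each fixed $k$ \cite{EG,BF,HW02,HW05}. No uniformity in $k$ is assumed.

For $J(\chi)=\langle j,\chi\rangle$, property (T2) says that $Y_s=S_k(F+sJ)$ solves $\partial_sY_s=iJY_s+\langle G_kj,Y_s^{(1)}\rangle$. Hence
\begin{equation}\label{eq:shift}
S_k(F+J)(\chi)=e^{\frac i2\langle j,G_kj\rangle+i\langle j,\chi\rangle}\,S_k(F)(\chi+G_kj).
\end{equation}

\subsection{Average effective action}

Let $V=\sum_{p\ge0}\int f_p\chi^p$ be a finite sum with real $f_p\in C_c^\infty(\M)$, so that $I^{(1)}(\phi)=P_0\phi+\lambda V^{(1)}(\phi)$. For $q_k=k^2f$ with a cutoff $f\in C_c^\infty(\M)$, the generating functional of \cite{DDPR} is $Z_k(j)=\omega(S(\lambda V)^{-1}\star S(\lambda V+J+Q_k))$. Perturbative agreement \cite{HW05,DHP} is the identity $S(Q_k+F)=S(Q_k)\star\mathsf r\,S_k(F)$, where $\mathsf r$ is the classical M\o ller isomorphism and the index $k$ refers for the moment to $P_0-q_k$. Applied to both factors, it gives
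\begin{equation}\label{eq:Z}
Z_k(j)=\mathcal L_k\big[S_k(\lambda V+J)\big],\qquad
\mathcal L_k[F]:=\omega_k\big(S_k(\lambda V-\kappa Q_k)^{-1}\star_kF\big),
\end{equation}
with $\omega_k=\omega\circ\mathsf r$ and $\kappa=1$.

We give the limit $q_k=k^2$ the meaning it has in the proof in \cite{DDPR}. In \eqref{eq:Z}, $\star_k$ and $S_k$ become those of $P_k$, and $\omega_k$ becomes its ground state (see \cite{DHP,DG} for this adiabatic limit). The remaining $Q_k$ is treated perturbatively, as a local functional with an arbitrary fixed cutoff. From now on \eqref{eq:Z} is thus the definition of $Z_k$, as a formal series in $\lambda$ and in a parameter $\kappa$ that counts the powers of $Q_k$.

Let $W_k=-i\log Z_k$. As in \cite{DDPR}, the source $j_\phi$ is found by applying the wave operator to $W_k^{(1)}(j)=\phi$, and the regulator is subtracted from the Legendre transform:
\begin{equation}\label{eq:Gamma}
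P_kW_k^{(1)}(j_\phi)=P_k\phi,\qquad \Gamma_k^{(1)}(\phi)=k^2\phi-j_\phi .
\end{equation}

\begin{lemma}\label{lem:u}
Let $\phi\in C_c^\infty(\M)$ and $\mathcal S=S_k(\lambda V)$. Then $\Gamma_k^{(1)}(\phi)=P_0\phi+u$, where
\begin{equation}\label{eq:u}
u=-i\,\frac{\mathcal L_k\big[e^{-i\langle u,\chi\rangle}\,\mathcal S^{(1)}(\chi+\psi)\big]}
{\mathcal L_k\big[e^{-i\langle u,\chi\rangle}\,\mathcal S(\chi+\psi)\big]},
\qquad \psi=\phi-G_ku .
\end{equation}
\end{lemma}

\begin{proof}
Under $\mathcal L_k$ every $\chi$ is contracted with the bisolution $\Delta_{+,k}$, so we may put $P_k\chi=0$ there. Insert \eqref{eq:shift} in \eqref{eq:Z}, differentiate in $j$ and apply $P_k$:
\[
P_kW_k^{(1)}(j)=-j+i\,\frac{\mathcal L_k[e^{i\langle j,\chi\rangle}\mathcal S^{(1)}(\chi+G_kj)]}{\mathcal L_k[e^{i\langle j,\chi\rangle}\mathcal S(\chi+G_kj)]} .
\]
Write $j=-P_k\phi-u$. Then $G_kj=\psi$, and $\langle j,\chi\rangle=-\langle u,\chi\rangle$ under $\mathcal L_k$. This turns \eqref{eq:Gamma} into the claim.
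\end{proof}

Since $\mathcal S^{(1)}=O(\lambda)$, Equation \eqref{eq:u} gives $u=O(\lambda)$ and expresses each order in $\lambda$ through the lower ones. The solution is supported in $\supp V$ and depends only on $\phi$ near $\supp V$. We therefore use it for all $\phi\in C^\infty(\M)$.

\subsection{Renormalization constants}

For each $n$ fix a test function $\theta(y)$ equal to $1$ near $y=0$. The freedom in extending $t_k^a$ to the diagonal $y=0$ lies in the \textbf{renormalization constants}
\[
c_k^{a,\alpha}(x)=\int(t_k^a)^{[1]}(x,y)\,y^\alpha\theta(y)\,\dd y,\qquad |\alpha|\le s_a-(n-1)d .
\]
For $n=1$ this means the function $t_k^a$ itself. For the $\chi^4$ model in $d=4$ they belong to the usual terms with at most four external legs. Our normalization condition is:
\begin{enumerate}
\item[(N)] For all $a\ne0$ and in every chart, the $c_k^{a,\alpha}$ tend to $0$ in $C^\infty$ as $k\to\infty$.
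\end{enumerate}
The proof in \cite{DDPR} asserts that $T_k$ tends to the pointwise product, that is, that all $t_k^a$ with $a\ne0$ tend to zero. Condition (N) asks this only for finitely many test functions in $y$ for each $a$. Proposition \ref{prop:exist} shows that it can be imposed.

\begin{remark}\label{rem:counter}
Without a normalization condition, \eqref{eq:main} is false. Take $V=-\frac1{4!}\int f\chi^4$ on four-dimensional Minkowski space, and put $M^2=m^2+k^2$. At spacelike distance $\varrho\to0$,
\[
\Delta_{+,k}=\frac{MK_1(M\varrho)}{4\pi^2\varrho}
=\frac1{4\pi^2\varrho^2}+\frac{M^2}{16\pi^2}\big(\log(M^2\varrho^2)+\mathrm{const}\big)+o(1).
\]
Subtracting the Hadamard parametrix at a fixed scale leaves $t_k^{(2)}=\frac{M^2}{16\pi^2}(\log M^2+\mathrm{const})$; compare \cite[Appendix C]{DDPR}. By \eqref{eq:u}, the coefficient of $\lambda^1\kappa^0$ in $\Gamma_k^{(1)}(\phi)-I^{(1)}(\phi)$ is
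\[
(T_kV-V)^{(1)}(\phi)=-\tfrac12\,t_k^{(2)}f\phi .
\]
It diverges like $k^2\log k$ wherever $f\phi\ne0$.
\end{remark}

\section{Scaling estimates}\label{sec:estimates}

We work in a chart. For a family of distributions $v_{k,r}(x,y)$ put $v_{k,r}(h)=\int v_{k,r}(\cdot,y)h(y)\,\dd y$. We write $v_{k,r}=o(1)$ if, for all compact sets $K,K'$ and all $l$, there are $N$ and numbers $\varepsilon_k\to0$ such that
\begin{equation}\label{eq:o}
\|v_{k,r}(h)\|_{C^l(K)}\le\varepsilon_k\|h\|_{C^N}\qquad(\supp h\subset K',\ 0<r\le1).
\end{equation}
We write $O(k^{-\gamma})$ if instead $\varepsilon_k=O(k^{-\gamma})$. We add \emph{off the diagonal} if only sets $K'\not\ni0$ are considered. These properties are local, and by the Leibniz rule $h$ may also depend on $x$.

\subsection{Two-point function}

\begin{lemma}\label{lem:two}
For every $\delta>0$, every derivative $\partial^\beta$ in $(x,y,y')\in\mathbb R^{3d}$ and every compact set of these variables, there are $C,N$, independent of $k$, such that
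\[
\big|\partial^\beta\big[\Delta_k^{r\tau}(x+ry,x+ry')\big]\big|\le C\,r^{2-d}(kr)^{-\delta}\,\tau^{-N}
\qquad(0<r,\tau\le1).
\]
\end{lemma}

\begin{proof}
Take a dyadic partition $1=\sum_{\Lambda\in2^{\mathbb Z}}\zeta(E_k/\Lambda)$ with $\supp\zeta\subset[\frac12,2]$. Since $E_k\ge k/2$, only $\Lambda\ge k/4$ contribute. The piece labelled by $\Lambda$ is the kernel of $\Lambda^{-1}F(E_k/\Lambda)$ at $(\mathbf x+r\mathbf y,\mathbf x+r\mathbf y')$, where
\[
F(z)=\frac{\zeta(z)}{2z}\,e^{-r\Lambda(\tau+i(y^0-y'^0))z},\qquad
\|F\|_{C^l}\le C(1+r\Lambda)^le^{-r\Lambda\tau/2}.
\]
By Lemma \ref{lem:kernel}, the kernel of $F(E_k/\Lambda)$ and its derivatives in $\mathbf x$ are bounded by $C\Lambda^{d-1}\|F\|_{C^l}$ for some $l$. Each derivative in $y$ or $y'$ costs a factor $r\Lambda$. So, for some $N'$, the derivative $\partial^\beta$ of this piece is at most
\[
C\Lambda^{d-2}(1+r\Lambda)^{N'}e^{-r\Lambda\tau/2}\le C\,r^{2-d}(r\Lambda)^{-\delta}\,\tau^{-(N'+d-2+\delta)} .
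\]
Now sum the geometric series over $\Lambda\ge k/4$.
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:product}
Let $t_k(x_A)$ and $t_k'(x_{A'})$ be invariant under time translations, with $r^st_k^{[r]}=O(1)$ and $r^{s'}t_k'^{[r]}=O(1)$. Let $p_k=t_kt_k'\prod_{e=1}^L\Delta_{+,k}(x_{i_e},x_{j_e})$ with $i_e\in A$, $j_e\in A'$. Then for every $\delta>0$
\[
r^{s+s'+L(d-2+\delta)}\,p_k^{[r]}=O(k^{-\delta L}).
\]
If $L=0$ and one of the two hypotheses holds with $o(1)$, so does the conclusion.
\end{lemma}

\begin{proof}
Suppose $1\in A$; otherwise exchange the roles of $A$ and $A'$ and change the sign of $X$ below. If $j$ is the first element of $A'$, then
\[
v:=r^{s+s'}(t_k\otimes t_k')^{[r]}
=r^st_k^{[r]}(x,y_{A\setminus1})\cdot r^{s'}t_k'^{[r]}\big(x+ry_j,(y_i-y_j)_{i\in A'\setminus j}\big).
\]
Apply \eqref{eq:o} to the two factors in turn, and then integrate over $y_j$. This settles the case $L=0$.

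For $L\ge1$ let $\Pi_\tau=\prod_er^{d-2}(kr)^\delta\Delta_k^{r\tau}(x+ry_{i_e},x+ry_{j_e})$. We must bound $\Phi(\tau)=v(\Pi_\tau h)$ in $C^l(K)$ as $\tau\downarrow0$. The vector field $X=\sum_{i\in A'}\partial/\partial y_i^0$ satisfies $Xv=0$ and $\partial_\tau\Pi_\tau=iX\Pi_\tau$. Integration by parts and Lemma \ref{lem:two} give
\[
\Phi^{(q)}(\tau)=v\big(\Pi_\tau(-iX)^qh\big),\qquad
\|\Phi^{(q)}(\tau)\|_{C^l(K)}\le C_q\,\tau^{-N}\|h\|_{C^{N+q}},
\]
with an integer $N$ that does not depend on $q$. By Taylor's formula at $\tau=1$, the limit exists and equals
\[
\Phi(0)=\sum_{q\le N}\frac{(-1)^q}{q!}\Phi^{(q)}(1)-\frac{(-1)^N}{N!}\int_0^1\tau^N\Phi^{(N+1)}(\tau)\,\dd\tau .
\]
This is bounded by $C\|h\|_{C^{2N+1}}$, uniformly in $k$ and $r$.
\end{proof}

\subsection{Extension to the diagonal}

\begin{lemma}\label{lem:extension}
Let $t_k\in\mathcal D'(U^n)$ satisfy \textup{(T5)} and \textup{(N)} with $s$ in place of $s_a$. If $r^{s+\delta}t_k^{[r]}=o(1)$ off the diagonal for all $\delta>0$, then $r^{s+\delta}t_k^{[r]}=o(1)$ for all $\delta>0$.
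\end{lemma}

\begin{proof}
Put $\sigma=s+\delta-(n-1)d$. We may take $\delta$ so small that $(\sigma-\delta,\sigma]$ contains no integer. Write $t=t_k^{[1]}$ and $h_r(y)=h(y/r)$. The claim reads
\begin{equation}\label{eq:claim}
\|t(h_r)\|_{C^l(K)}\le\varepsilon_k\,r^{-\sigma}\|h\|_{C^N},
\end{equation}
and it is known for $h$ supported in a fixed compact set not containing $0$. Let $p$ be the least non-negative integer above $\sigma$, and let $\eta=\theta-\theta_{1/2}$. By Taylor's formula it is enough to treat two kinds of $h$.

First let all derivatives of $h$ of order less than $p$ vanish at $0$. Then $h^\rho(y)=\rho^{-p}h(\rho y)$ is locally bounded in $C^N$ by $C\|h\|_{C^{N+p}}$ for $\rho\le1$, and
\[
h=(1-\theta)h+\sum_{\rho=1,\frac12,\dots,2\rho_0}\rho^p(\eta h^\rho)_\rho+\rho_0^p(\theta h^{\rho_0})_{\rho_0}.
\]
The first term is supported away from $0$. The term labelled by $\rho$ contributes at most $C\varepsilon_k\rho^{p-\sigma}r^{-\sigma}\|h\|_{C^{N+p}}$ to \eqref{eq:claim}, which is summable. By (T5), the contribution of the last term tends to zero in $\mathcal D'$ as $\rho_0\to0$.

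Next let $h=y^\alpha\theta$ with $|\alpha|<p$, so that $|\alpha|\le\sigma-\delta$. Choose $r'\in(\frac12,1]$ with $r'/r$ a power of $2$. Then
\[
r^{|\alpha|}h_r=y^\alpha\theta+y^\alpha(\theta_{r'}-\theta)-\sum_{\rho=2r,4r,\dots,r'}\rho^{|\alpha|}(y^\alpha\eta)_\rho .
\]
Apply $t$, using (N) for the first term and the known case of \eqref{eq:claim} for the others. The result is at most $C\varepsilon_k(1+\sum_\rho\rho^{|\alpha|-\sigma})\le C\varepsilon_kr^{|\alpha|-\sigma}$, as required.
\end{proof}

\begin{proposition}\label{prop:T}
Assume \textup{(N)}. For every $a\ne0$ and $\delta>0$,
\begin{equation}\label{eq:T}
r^{s_a+\delta}(t_k^a)^{[r]}=o(1).
\end{equation}
In particular $\int t_k^a\,h\,\dd x_2\cdots\dd x_n\to0$ in $C^\infty(\M)$, uniformly for $h$ in bounded subsets of $C_c^\infty(\M^n)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ the claim is (N). For $n\ge2$, by Lemma \ref{lem:extension}, it suffices to prove \eqref{eq:T} near each $(x,y)$ with $y\ne0$.

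For $(x,y)$ in a compact set, the points $x+ry_i$ stay in a compact set, where the spatial coordinates are Lipschitz for the distance of $\Sigma$. So there is a closed cone $\mathcal C=\{z:|\mathbf z|\le cz^0\}$ such that $x+ry_j\in J^+(x+ry_i)$ implies $y_j-y_i\in\mathcal C$, for all $r$. Given $y\ne0$, pick one of $y_1,\dots,y_n$ with the largest time component, and let $A$ be the set of $i$ for which $y_i$ equals it. Then $y_j-y_i\notin\mathcal C$ for $i\in A$ and $j\notin A$, and this remains true near $y$.

Thus (T3) applies there for all $r$ at once. In each term \eqref{eq:factor} we have $s_b+s_{b'}+L(d-2)=s_a$, and at least one of $b,b',L$ is non-zero. Lemma \ref{lem:product} with small $\delta$ and the inductive hypothesis give \eqref{eq:T}. The last assertion is the case $r=1$.
\end{proof}

\section{Classical limit}\label{sec:limit}

\begin{theorem}\label{thm:main}
Let $\M$ be an ultrastatic, globally hyperbolic spacetime with bounded scalar curvature. Let $\Gamma_k$ be the average effective action of a polynomial interaction $V$ in the ground state, in the limit $q_k=k^2$, as defined by \eqref{eq:Z} and \eqref{eq:Gamma}. If the renormalization constants satisfy \textup{(N)}, then for every $\phi\in C^\infty(\M)$
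\[
\Gamma_k^{(1)}(\phi)\longrightarrow I^{(1)}(\phi)\qquad(k\to\infty)
\]
at every perturbative order, uniformly with all derivatives. In this sense $\Gamma_k$ tends to $I$ up to a constant.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:u} we must show that $u\to\lambda V^{(1)}(\phi)$. Suppose this holds in $C_c^\infty$ below order $\lambda^n$. Only these orders enter the right-hand side of \eqref{eq:u} at order $\lambda^n$. Proposition \ref{prop:T} with $a=(1,1)$ gives $G_ku\to0$, so $\psi\to\phi$ in $C^\infty$ at these orders.

Expand the numerator and the denominator of \eqref{eq:u} by (T4) and \eqref{eq:wick}. A term with $L\ge1$ contractions across $\star_k$ is a power of $k$, coming from $Q_k$, times
\[
\overline{t_k^b}(x_A)\,t_k^{b'}(x_{A'})\prod_{e=1}^L\Delta_{+,k}(x_{i_e},x_{j_e}),
\]
integrated against a bounded family of test functions. In the numerator one point, which we call $x_1$, is not integrated. By Lemma \ref{lem:product} with $r=1$ and large $\delta$, such a term decays in $C^\infty$ faster than any power of $k$.

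The terms with $L=0$ add up to $\mathcal L_k[1]\,\mathcal S^{(1)}(\psi)$ and $\mathcal L_k[1]\,\mathcal S(\psi)$. The series $\mathcal L_k[1]$ starts with $1$, and by Proposition \ref{prop:T} its coefficients grow at most polynomially in $k$. We may therefore divide by it:
\[
u=-i\,\frac{\mathcal S^{(1)}(\psi)+o(1)}{\mathcal S(\psi)+o(1)} .
\]
By Proposition \ref{prop:T} again, only the terms of \eqref{eq:wick} with $b=0$ survive in the limit, and they add up to $e^{i\lambda V}$. Hence, at order $\lambda^n$,
\[
u\longrightarrow\frac{\lambda V^{(1)}(\phi)\,e^{i\lambda V(\phi)}}{e^{i\lambda V(\phi)}}=\lambda V^{(1)}(\phi).\qedhere
\]
\end{proof}

\begin{remark}
The limit does not depend on the cutoff left in $Q_k$. The proof also applies with $\mathcal L_k$ replaced by $\omega_k$, which is the form that $Z_k$ takes, up to normalization, when the Gell-Mann--Low formula holds.
\end{remark}

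\section{Conclusions and outlook}\label{sec:conclusions}

The classical limit follows from the spectral gap $E_k\ge k/2$ and ordinary power counting, once the renormalization constants are normalized. The bound on the curvature was used only to define $E_k$ and to obtain the gap.

We have not shown that the counterterms enforcing (N) can be chosen as polynomials in the curvature. Nor have we computed the term that their dependence on $k$ adds to the flow equation, which should correspond to the flowing counterterms of \cite{Braun}. Non-stationary backgrounds would need a substitute for the time translations used in Lemma \ref{lem:product}.

\appendix

\section{A technical lemma}\label{app:kernel}

The following bound belongs to the semiclassical functional calculus; see \cite{Zworski} for compact manifolds. Since $\Sigma$ need not be compact, we include the usual commutator proof.

\begin{lemma}\label{lem:kernel}
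Let $\Lambda\ge k/4$ and let $F$ be smooth with support in $[\frac12,2]$. On compact subsets of a chart, the kernel $\mathcal K$ of $F(E_k/\Lambda)$ satisfies
\[
\big|(\partial_{\mathbf x}+\partial_{\mathbf x'})^\beta\,\partial^\alpha_{\mathbf x,\mathbf x'}\mathcal K\big|\le C\Lambda^{d-1+|\alpha|}\|F\|_{C^{|\beta|+2}},
\]
with $C$ independent of $k$, $\Lambda$ and $F$.
\end{lemma}

\begin{proof}
All bounds below are uniform in $k$ and $\Lambda$. Let $\mathcal R=(1+E_k^2/\Lambda^2)^{-1}$. For $p\in\mathbb N$ let $\mathcal H_p$ be the domain of $\mathcal R^{-p}$, with norm $\|\mathcal R^{-p}w\|_{L^2}$, and let $\mathcal H_{-p}$ be its dual. On a ball of radius $1/\Lambda$ rescaled to unit size, $\mathcal R^{-1}$ is uniformly elliptic with coefficients bounded in $C^\infty$. Interior regularity and the Sobolev inequality on such balls give two facts.
\begin{enumerate}[(a)]
\item If $D$ is a compactly supported differential operator of order two, then $\Lambda^{-2}D\colon\mathcal H_{p+1}\to\mathcal H_p$ is bounded.
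\item For large $p$, $|\partial^\alpha w|\le C\Lambda^{|\alpha|+(d-1)/2}\|w\|_{\mathcal H_p}$ on compact sets.
\end{enumerate}
Choose real, skew-symmetric, compactly supported first-order operators $Y_i$ which equal $\partial_i$ plus a function near the given compact set. Then $[Y_i,\mathcal R]=-\mathcal R\,\Lambda^{-2}[Y_i,B]\,\mathcal R$. By (a), all iterated commutators of the $Y_i$ with $\mathcal R$ are bounded from $\mathcal H_p$ to $\mathcal H_{p+1}$. Those with $\mathcal R^p$ are therefore bounded from $L^2$ to $\mathcal H_p$ and, by duality, from $\mathcal H_{-p}$ to $L^2$.

Write $F(E_k/\Lambda)=\mathcal R^p\tilde F(\mathcal R)\mathcal R^p$ with $\supp\tilde F\subset[\frac15,\frac45]$. By Duhamel's formula, the $l$-fold commutators with $e^{is\mathcal R}$ have norm at most $C(1+|s|)^l$ on $L^2$. By Fourier inversion, those with $\tilde F(\mathcal R)$ have norm at most $C\|F\|_{C^{l+2}}$. Hence those with $F(E_k/\Lambda)$ obey the same bound from $\mathcal H_{-p}$ to $\mathcal H_p$. Taking a commutator with $Y_i$ acts on kernels as $Y_{i,\mathbf x}+Y_{i,\mathbf x'}$. The claim follows from (b) in both variables, by induction on $|\beta|$.
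\end{proof}

\section{The normalization condition}\label{app:N}

We record two consequences of the proof of Proposition \ref{prop:T}. Off the diagonal, \eqref{eq:T} for $n$ points needs (N) only for fewer points. For $a=(1,1)$ it holds with no condition, since $s_a<d$.

Let $\pi_i$ denote integration over all variables except $x_i$. We say that $v_k\in\mathcal D'(\M^n)$ \textbf{vanishes at} $x_i$ if $\pi_i(hv_k)\to0$ in $C^\infty$ for every test function $h$. This property is local and independent of charts. If $t_k^a$ vanishes at $x_1$, then (N) holds for this $a$.

\begin{lemma}\label{lem:root}
In a chart, let $r^sv_k^{[r]}=o(1)$. Suppose the same holds off the diagonal after exchanging $x_1$ and $x_i$. Then $v_k$ vanishes at $x_i$.
\end{lemma}

\begin{proof}
Put $\sigma=s-(n-1)d$, fix an integer $p>2|\sigma|$, and define
\[
Dw=\pi_iw-\sum_{|\beta|<p}\frac{(-\partial)^\beta}{\beta!}\pi_1\big((x_i-x_1)^\beta w\big).
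\]
By hypothesis $v_k$ vanishes at $x_1$ and $(1-\theta)v_k$ vanishes at $x_i$. So it suffices to show that $D(\theta hv_k)\to0$ in $C^\infty$. For $\rho=1,\frac12,\dots$ let $F_\rho=D(\eta_\rho hv_k)$, with $\eta_\rho$ as in Lemma \ref{lem:extension}. The two hypotheses give $\|F_\rho\|_{H^N}\le o(1)\rho^{-\sigma}$ for every $N$.

Moreover, $\langle Dw,\varphi\rangle$ is the value of $w$ on the Taylor remainder of $\varphi(x_i)$ at $x_1$, which has a zero of order $p$ on the diagonal. The first hypothesis thus gives $\|F_\rho\|_{H^{-N_0}}\le o(1)\rho^{p-\sigma}$ for some $N_0$, and shows that $\sum_\rho F_\rho$ converges weakly to $D(\theta hv_k)$. Finally
\[
\|F_\rho\|_{H^N}\le\|F_\rho\|_{H^{-N_0}}^{1/2}\|F_\rho\|_{H^{2N+N_0}}^{1/2}\le o(1)\rho^{p/2-\sigma},
\]
and we can sum over $\rho$.
\end{proof}

We use the standard description of finite renormalizations at fixed $k$ \cite{BF,HW01,HW02,HW05,BDF}. A \textbf{local term} is a distribution supported on the diagonal, of the form $\sum_{|\alpha|\le s_a-(n-1)d}c_\alpha(\mathbf x)\,\partial^\alpha\delta_0(y)$ in charts, with smooth $c_\alpha$. There is a time-ordered product with properties (T1)--(T5) and smooth $c_k^{a,\alpha}$. Given $n$, one may add local terms $\ell^a$ to the $n$-point distributions $t_k^a$ with all $a_i\ge2$, provided the $\ell^a$ have the symmetry in (T1) and $i^n\ell^a$ is imaginary. The result extends to another such product, unchanged for fewer than $n$ points.

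\begin{proposition}\label{prop:exist}
On every spacetime of Theorem \ref{thm:main}, condition \textup{(N)} can be achieved by finite renormalizations.
\end{proposition}

\begin{proof}
For $n=1$ take $t_k^a=0$ for $a\ne0$, which is normal ordering with respect to $\omega_k$. Let $n\ge2$ and suppose (N) holds for fewer points. If some $a_i\le1$, use (T2) and integrate one factor after the other. By \eqref{eq:T} for $\Delta_{F,k}$ and for fewer points, $t_k^a$ then vanishes at $x_1$.

Now let all $a_i\ge2$. In a chart, put $\ell_k^a=\sum_\alpha c_k^{a,\alpha}(-\partial)^\alpha\delta_0/\alpha!$. The renormalization constants of $t_k^a-\ell_k^a$ are zero. By Lemmas \ref{lem:extension} and \ref{lem:root}, this difference vanishes at every $x_i$. Glue the $\ell_k^a$ with a partition of unity in $\mathbf x_1$, and average over permutations. We obtain symmetric local terms on $\M^n$ such that $t_k^a-\ell_k^a$ vanishes at $x_1$.

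By (T4), $\operatorname{Re}(i^nt_k^a)$ is a linear combination of terms \eqref{eq:factor} with $t_k^b$ conjugated. It vanishes at $x_1$ by Lemma \ref{lem:product}. Therefore
\[
i^nt_k^a-i\operatorname{Im}(i^n\ell_k^a)=\operatorname{Re}(i^nt_k^a)+i\operatorname{Im}\big(i^n(t_k^a-\ell_k^a)\big)
\]
vanishes at $x_1$, and the subtraction on the left is an admissible renormalization.
\end{proof}

\begin{proposition}\label{prop:necessary}
If the conclusion of Theorem \ref{thm:main} holds at $\phi=0$ for every polynomial $V$, then \textup{(N)} holds.
\end{proposition}

\begin{proof}
Suppose (N) holds for fewer than $n$ points. At order $\lambda^n\kappa^0$ of \eqref{eq:u}, time-ordered products with $n$ points occur only in the term $\frac{i^{n-1}}{n!}T_k(V^{\otimes n})^{(1)}(0)$. The proof of Theorem \ref{thm:main} applies to all other terms. Hence $T_k(V^{\otimes n})^{(1)}(0)\to(V^n)^{(1)}(0)$ in $C^\infty$. Polarize this with $V_i=\int f_i\chi^{a_i}$, where $a=b+e_1$ and $b\ne0$:
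\[
\sum_{i:\,a_i\ge1}a_i\,\pi_i\big(t_k^{a-e_i}\,f_1\otimes\cdots\otimes f_n\big)\longrightarrow0\quad\text{in }C^\infty .
\]
We prove (N) for $b$ by induction on $b_2+\dots+b_n$. For $i\ne1$ this sum is smaller for $a-e_i$, so the $i$-th term tends to zero by Lemmas \ref{lem:extension} and \ref{lem:root}. Thus $\pi_1(t_k^b\,f_1\otimes\cdots\otimes f_n)\to0$. Near any compact part of the diagonal, $y^\alpha\theta(y)$ is a finite sum of such tensor products. Off the diagonal, $t_k^b$ vanishes at $x_1$. Hence $c_k^{b,\alpha}\to0$ in $C^\infty$.
\end{proof}

\end{document}
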